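\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\prob}{\operatorname{Prob}}
\newcommand{\esssup}{\operatorname{esssup}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathsf{1}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DeltaD}{\Delta^{\mathrm{d}}}
\newcommand{\lambdaD}{\lambda^{\mathrm{d}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the screening effect]
{A short proof of the screening effect in the one-dimensional
parabolic Anderson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

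\begin{abstract}
Let $u$ solve $\partial_t u=\kappa\Delta u+\xi u$ on $\Z$ with
$u(0,\cdot)=1$ and a finite, non-positive i.i.d.\ potential $\xi$.
Biskup and K\"onig found the almost-sure decay rate of $u(t,0)$ for
potentials without a logarithmic moment. We give an elementary and
self-contained proof of their theorem. The solution is bounded from
both sides in terms of one Dirichlet eigenvalue and two sums of
independent variables. Markov's inequality controls the sums, and an
exponential estimate for a Riccati recursion gives the upper bound on
the eigenvalue. The proof needs no moment asymptotics, no large
deviations for local times, and no regularity of the lower tail of
$\xi(0)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Model and main aim}

The subject of this note is the parabolic Anderson problem
\begin{equation}\label{Anderson}
\begin{aligned}
\partial_t u(t,z)&=\kappa\DeltaD u(t,z)+\xi(z)u(t,z),
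&\quad&(t,z)\in(0,\infty)\times\Z,\\
u(0,z)&=1,&&z\in\Z.
\end{aligned}
\end{equation}
Here $\kappa>0$, $\DeltaD f(z)=f(z+1)+f(z-1)-2f(z)$, and the variables
$\xi(z)$ are i.i.d.\ with values in $(-\infty,0]$. Their law is denoted
by $\prob$ and the corresponding expectation by
$\langle\,\cdot\,\rangle$. One may think of $u(t,0)$ as the probability
that a random walk, killed at rate $|\xi(x)|$ while at $x$, is alive at
time $t$.

Biskup and K\"onig \cite{BKa} determined the almost-sure decay of
$u(t,0)$ when $\log(-\xi(0)\vee1)$ is integrable. In \cite{BKb} they
treated the non-integrable case and discovered a screening effect: the
walk cannot afford to cross the deep traps that separate it from distant
favorable regions, and $u(t,0)$ can decay faster.

The proof in \cite{BKb} has two layers. Screening itself is handled by an
expansion in the embedded discrete-time walk, an estimate on intervals
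which that walk crosses twice, and a strong law based on a regularity
assumption for the lower tail. The remaining steps are adapted from
\cite{BKa}. They include a localization of the eigenvalue to small boxes,
an exponential moment bound resting on large deviations for local times,
a relation between the annealed and the almost-sure variational problems,
and an estimate of the probability that $\xi$ follows a prescribed
profile. Fukushima \cite{F09} later showed how to avoid the localization
step in upper bounds of this type. His argument takes the Lifshitz tail
as an input and does not deal with screening.

Our aim is a direct proof that replaces both layers. Screening is reduced
to one deterministic inequality and two applications of Markov's
inequality. The eigenvalue is estimated straight from the Laplace
transform of $\xi(0)$. No result of \cite{BKa}, \cite{BKb} or \cite{F09}
is used.

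\subsection{Assumptions}

The upper and the lower tail of $\xi(0)$ enter through the functions
\begin{equation}\label{HG}
H(\ell)=\log\langle e^{\ell\xi(0)}\rangle
\qquad\text{and}\qquad
G(\ell)=-\log\bigl\langle(-\xi(0)\vee1)^{-1/\ell}\bigr\rangle .
\end{equation}
For $H$ we keep the hypothesis of \cite{BKb}.

\smallskip
\noindent{\bf Assumption (H).} {\it We have $\esssup\xi(0)=0$, and for
some $A>0$, some $\gamma\in[0,1)$ and some positive increasing function
$t\mapsto\alpha_t$,}
\begin{equation}\label{mainass}
\lim_{t\to\infty}\frac{\alpha_t^3}{t}H\Bigl(\frac{t}{\alpha_t}y\Bigr)
=-Ay^\gamma,\qquad y>0.
\end{equation}

As $H$ is monotone and the limit is continuous, the convergence is locally
uniform in $y\in(0,\infty)$. We adopt the convention of \cite{BKb} that
$t\mapsto t/\alpha_t^2$ is strictly increasing and invertible.

Concerning the lower tail we only ask that
\begin{equation}\label{low}
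\prob\bigl(\xi(0)=-\infty\bigr)=0
\qquad\text{and}\qquad
\prob\bigl(\xi(0)<-1\bigr)>0 .
\end{equation}
Then $G$ is positive, continuous and strictly decreasing on $(0,\infty)$,
with limit zero at infinity.

\begin{remark}\label{remG}
Assumption (G) of \cite{BKb} consists of the first condition in
\eqref{low}, the condition $\langle\log(-\xi(0)\vee1)\rangle=\infty$, and
three regularity requirements. In particular, it implies \eqref{low}.
\end{remark}

\subsection{Main result}

For large $t$, define $b_t$ by
\begin{equation}\label{bt}
\frac{b_t}{\alpha_{b_t}^2}=-\log G(t).
\end{equation}
Let $\widetilde\chi$ be the variational constant of \cite{BKa,BKb}, which
is recalled in \eqref{chitilde} below. Put $q=1/(1-\gamma)$,
$\beta=2(1-\gamma)/(1+\gamma)$ and
\begin{equation}\label{chistar}
\chi_*=\biggl(\sqrt\kappa\,A^q\int_{-\pi/2}^{\pi/2}
(\cos s)^{2q-2}\,ds\biggr)^{\beta}.
\end{equation}

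\begin{theorem}\label{main}
Under Assumption (H) and \eqref{low}, we have $\widetilde\chi=\chi_*$ and
\begin{equation}\label{maineq}
\lim_{t\to\infty}\frac{\alpha_{b_t}^2}{t}\log u(t,0)=-\widetilde\chi,
\qquad\prob\text{\rm-almost surely.}
\end{equation}
\end{theorem}

By Remark~\ref{remG}, this contains Theorem~1.1 of \cite{BKb}. It also
shows that the regularity requirements in that theorem can be omitted.

\begin{remark}
Several ingredients of the proof have a history. The balance between
travel cost and eigenvalue, the straight run to a favorable place, the
search for that place among independent small boxes, and the Chebyshev
bound \eqref{Slarge} are ideas of \cite{BKa,BKb}. Splitting crossing costs
at hitting times is standard in the theory of Lyapunov exponents
\cite{S98}. The Riccati variable is a classical tool for one-dimensional
random operators \cite{FL60}. The closest precedents for our use of it
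are in the continuum: the work of Kotani \cite{K76} on the spectral edge
for L\'evy noise, and that of McKean \cite{M94} on the ground state for
white noise (see also \cite{KKY26}). We combine it with an exponential
drift bound in the spirit of \cite{H82} and with Barta's eigenvalue
inequality \cite{B37}. The proof of \eqref{Wprob} is the usual argument
for the G\"artner--Ellis lower bound \cite[Section~2.3]{DZ98}.
\end{remark}

\begin{remark}
That $\widetilde\chi$ can be evaluated in closed form is already noted in
\cite[Section~2.1]{BKb}, and we claim no novelty for \eqref{chistar}.
Powers of the cosine appear as extremal functions in Sz.-Nagy \cite{N41}.
The related annealed variational problem is analyzed in \cite{S11}.
\end{remark}

Section~\ref{defs} sets up the notation and explains the idea.
Section~\ref{proof} proves \eqref{maineq} with $\chi_*$ in place of
$\widetilde\chi$, and then shows that the two constants agree.

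\section{Definitions and heuristics}\label{defs}

\subsection{Auxiliary objects}

\subsubsection{Definition of $\widetilde\chi$}
Write $C^+(R)$ and $C^-(R)$ for the non-negative and the non-positive
continuous functions on $[-R,R]$. We read $0^\gamma$ as $0$, also for
$\gamma=0$. For $\psi\in C^-(R)$, $\psi\not\equiv0$, let
\begin{align*}
\LL_R(\psi)&=\sup\Bigl\{\int(f\psi+Af^\gamma)\colon
f\in C^+(R),\ \supp f\subset\supp\psi\Bigr\},\\
\lambda_R(\psi)&=\sup\Bigl\{\int\bigl(\psi\varphi^2-\kappa(\varphi')^2\bigr)
\colon\varphi\in C_{\rm c}^\infty(\supp\psi),\ \|\varphi\|_2=1\Bigr\}.
\end{align*}
The constant in \eqref{maineq} is
\begin{equation}\label{chitilde}
\widetilde\chi=-\sup_{R>0}\,\sup\bigl\{\lambda_R(\psi)\colon
\psi\in C^-(R),\ \psi\not\equiv0,\ \LL_R(\psi)\le1\bigr\}.
\end{equation}

\subsubsection{Two explicit functions}
Let $E>0$. The upper bound will use the weight
$y_E(w)=\bigl(A/(\kappa w^2+E)\bigr)^q$, $w\in\R$, which satisfies
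\begin{equation}\label{balance}
(\kappa w^2+E)\,y_E(w)=A\,y_E(w)^\gamma .
\end{equation}
Substituting $w=\sqrt{E/\kappa}\,\tan s$ and noting that
$q-\frac12=1/\beta$, we find
\begin{equation}\label{J}
J(E):=\kappa\int_\R y_E(w)\,dw=(\chi_*/E)^{1/\beta}.
\end{equation}

The lower bound will use the Lipschitz function
\begin{equation}\label{g}
g(s)=(A/E)^{q/2}\cos^q(\omega s)\quad\text{for }|s|<L,
\qquad g(s)=0\quad\text{otherwise},
\end{equation}
where $\omega=q^{-1}\sqrt{E/\kappa}$ and $L=\pi/(2\omega)$. Since
$q\gamma=q-1$, differentiation gives, on $(-L,L)$,
\begin{equation}\label{ode}
-\kappa g''+Ug=Eg,\qquad\text{where}\quad
U(s)=\frac{\gamma E}{\cos^2(\omega s)}=\gamma A\,g(s)^{2\gamma-2}.
\end{equation}
Put $B=A\int_{-L}^Lg^{2\gamma}$. Then
\begin{equation}\label{gid}
(1-\gamma)B=J(E)\qquad\text{and}\qquad
\kappa\|g'\|_2^2+\gamma B=E\|g\|_2^2 .
\end{equation}
The first identity follows by inserting \eqref{g}, and the second by
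integrating \eqref{ode} against $g$.

\subsubsection{The scales}
For large $n\in\N$, define $t_n$ by $G(t_n)=e^{-n}$ and put
$a_n=\alpha_{b_{t_n}}$. Both sequences are non-decreasing, and
$t_n\to\infty$. Since $b_{t_n}=na_n^2$, Assumption (H) yields
\begin{equation}\label{Hn}
\lim_{n\to\infty}\frac{a_n}{n}H(na_ny)=-Ay^\gamma,
\qquad\text{locally uniformly in }y\in(0,\infty).
\end{equation}
We shall need no more about the scales than
\begin{equation}\label{scales}
t_n\ge G(1)e^n,\qquad a_n=O(n),\qquad a_{n+1}/a_n\to1,\qquad
a_n\to\infty .
\end{equation}
The first claim holds because $G(\ell)\ge G(1)/\ell$ for $\ell\ge1$, by
Jensen's inequality. By \eqref{Hn} we have $a_n\sim An/|H(na_n)|$, and the
denominator is positive and non-decreasing. This gives the second and the
third claim. Finally, $Aa_n^{-2}\sim|H(na_n)|/(na_n)\to0$, because
$H(\ell)/\ell\to\esssup\xi(0)=0$. Note that, by monotonicity,
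$\alpha_{b_t}\sim a_n$ uniformly in $t\in[t_{n-1},t_{n+1}]$.

\subsubsection{Feynman--Kac formula, Dirichlet eigenvalues}
Under $\E_x$, let $X$ be the random walk with generator $\kappa\DeltaD$
started at $x$. Put $M_t=\exp\{\int_0^t\xi(X(s))\,ds\}$, which is
non-increasing in $t$. The solution of \eqref{Anderson} is
$u(t,x)=\E_x[M_t]$. Let $\mathfrak H_N$ be the operator
$\kappa\DeltaD+\xi$ in $Q_N=[-N,N]\cap\Z$ with zero boundary condition,
and let $\tau_N$ be the exit time from $Q_N$. Then
\begin{equation}\label{FK}
(e^{t\mathfrak H_N}f)(x)=\E_x\bigl[M_t\,f(X(t));\,\tau_N>t\bigr],
\qquad x\in Q_N.
\end{equation}
The largest eigenvalue of the symmetric matrix $\mathfrak H_N$ is denoted
by $\lambdaD_N$. By the Perron--Frobenius theorem it has a positive
eigenvector $v_N$, which we normalize by $\max v_N=1$.

The cost of travel will be measured by
\[
Y(x)=\log(-\xi(x)\vee1)\qquad\text{and}\qquad
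S_N^\pm=\sum_{x=0}^{N-1}Y(\pm x).
\]
By independence and the definition of $G$,
\begin{equation}\label{Laplace}
\bigl\langle e^{-S_N^\pm/t}\bigr\rangle=e^{-NG(t)},\qquad t>0.
\end{equation}

\subsection{Heuristic explanation}

A walk that goes to $\pm N$ pays roughly $e^{-S_N^\pm}$. According to
\eqref{Laplace}, the sum $S_N^\pm$ is much smaller than $t$ when
$NG(t)\ll1$, and much larger when $NG(t)\gg1$, however irregular $G$ may
be. At time $t=t_n$ the accessible region thus has radius $N\approx e^n$,
and $u(t,0)\approx e^{t\lambdaD_N}$.

Now measure length in units of $a=a_n$, and let $\psi\approx a^2\xi$ be
the rescaled potential. If $\kappa h''+\psi h=-Eh$, then $w=-h'/h$ solves
the Riccati equation
\begin{equation}\label{Riccati}
\kappa w'=\kappa w^2+E+\psi .
\end{equation}
An eigenvalue above $-E$ forces $w$ to run from $-\infty$ to $+\infty$.
To see how unlikely this is, follow $e^{n\Phi(w)}$, where
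$\Phi'=\kappa y$ and $y=y_E(w)$. In one lattice step, the term
$\kappa w^2+E$ multiplies this quantity by
$\exp\{\frac na(\kappa w^2+E)y\}$. The potential multiplies it, on
average, by $e^{H(nay)}\approx\exp\{-\frac naAy^\gamma\}$. The two factors
cancel by \eqref{balance}, so $e^{n\Phi(w)}$ is nearly a martingale. A
passage across the real line should therefore have probability about
$e^{-nJ(E)}$. With about $e^n$ attempts, the threshold is $J(E)=1$, that
is, $E=\chi_*$.

\section{Proof of Theorem~\ref{main}}\label{proof}

Both bounds start from the following deterministic inequality. Put
$C=\log(2+1/\kappa)$ and $c=1\wedge(2\kappa)^{-1}$.

\begin{lemma}\label{sandwich}
For all $N\in\N$ and $t>0$,
\[
e^{t\lambdaD_N-CN-S_N^+-S_N^-}\le u(t,0)\le
\sqrt{2N+1}\,e^{t\lambdaD_N}+e^{-cS_N^+}+e^{-cS_N^-}.
\]
\end{lemma}

\begin{proof}
Let $T_z$ be the hitting time of $z$, and $\pi(x,z)=\E_x[M_{T_z}]$. To get
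from $x$ to a given neighbor, the walk must survive its first holding
time, and it is enough that it then jumps in the correct direction. Hence
\begin{equation}\label{step}
e^{-C-Y(x)}\le\frac{\kappa}{2\kappa+|\xi(x)|}\le\pi(x,x\pm1)
\le\frac{2\kappa}{2\kappa+|\xi(x)|}\le e^{-cY(x)},
\end{equation}
where the last step uses $1+cr\ge(1+r)^c$ for $r\ge0$. By the strong
Markov property, $\pi(0,z)$ is the product of these one-step quantities
along the segment from $0$ to $z$.

By \eqref{FK} and the Cauchy--Schwarz inequality,
$\E_0[M_t;\tau_N>t]\le\sqrt{2N+1}\,e^{t\lambdaD_N}$. On $\{\tau_N\le t\}$
the walk has hit $N$ or $-N$ by time $t$, so
$\E_0[M_t;\tau_N\le t]\le\pi(0,N)+\pi(0,-N)$. The upper bound now follows
from \eqref{step}.

For the lower bound, pick $z\in Q_N$ with $v_N(z)=1$. Taking $f=v_N$ in
\eqref{FK} gives $u(t,z)\ge e^{t\lambdaD_N}$. Moreover,
$u(t,0)\ge\E_0[M_{T_z+t}]=\pi(0,z)u(t,z)$, and we apply \eqref{step} once
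more.
\end{proof}

Below, $a$ stands for $a_n$, and all $o$ and $O$ terms refer to
$n\to\infty$ unless stated otherwise.

\subsection{The upper bound}

The main step is a bound on the eigenvalue.

\begin{proposition}\label{evupper}
Let $N=N_n$ be non-random integers with $\log N_n\sim n$. Then
$\limsup_{n\to\infty}a_n^2\lambdaD_{N}\le-\chi_*$ almost surely.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}, upper bound]
Take $N=\lceil ne^n\rceil$. By \eqref{Laplace} and Markov's inequality,
\begin{equation}\label{Slarge}
\prob(S_N^\pm\le t_n)\le e^{1-NG(t_n)}\le e^{1-n}.
\end{equation}
By the Borel--Cantelli lemma and Lemma~\ref{sandwich}, almost surely for
large $n$,
\[
u(t,0)\le\sqrt{2N+1}\,e^{t\lambdaD_N}+2e^{-ct},\qquad t\in[t_{n-1},t_n].
\]
For these $t$, \eqref{scales} gives $\log N=o(t/a_n^2)$ and
$\alpha_{b_t}\sim a_n\to\infty$. Proposition~\ref{evupper} therefore
yields $\limsup_{t\to\infty}\alpha_{b_t}^2t^{-1}\log u(t,0)\le-\chi_*$.
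\end{proof}

We turn to Proposition~\ref{evupper}. Fix $E\in(0,\chi_*)$. Then $J(E)>1$,
so we can choose $K>0$ and $\theta\in(0,1)$ such that
\begin{equation}\label{Phi}
\theta\,\Phi(K)>1,\qquad\text{where}\quad
\Phi(w)=\kappa\int_{-K}^wy_E(s)\,ds,\quad w\in\R.
\end{equation}
A lattice step of \eqref{Riccati}, truncated so as to be uniformly small,
is given by
\[
D_x(w)=\frac1\kappa\Bigl(\frac{\kappa w^2+E}{a}-V(x)\Bigr),
\qquad V(x)=\bigl(a|\xi(x)|\bigr)\wedge a^{-1/2}.
\]

\begin{lemma}\label{drift}
If $n$ is large enough, then
$\langle e^{\theta n\Phi(w+D_x(w))}\rangle\le e^{\theta n\Phi(w)}$ for all
$w\in[-K,K]$ and $x\in\Z$.
\end{lemma}

\begin{proof}
All estimates below are uniform in $w\in[-K,K]$. The number $y=y_E(w)$
stays in a compact subset of $(0,\infty)$, and $D_x(w)=O(a^{-1/2})$
uniformly in $\xi$. Hence there are non-random $\rho=\rho_n\to1$ such that
$y/\rho\le y_E\le\rho y$ between $w$ and $w+D_x(w)$. By the mean value
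theorem and \eqref{balance},
\[
\Phi(w+D_x(w))-\Phi(w)\le\frac{\rho Ay^\gamma}{a}-\frac y\rho V(x).
\]
With $r=\theta y/\rho$, we get from \eqref{Hn} that
\[
\langle e^{-nrV(x)}\rangle\le e^{H(nar)}+e^{-nr/\sqrt a}
=\exp\Bigl\{-\frac na\bigl(A\theta^\gamma y^\gamma+o(1)\bigr)\Bigr\}.
\]
Indeed, the ratio of the second summand to the first is
$\exp\{-\frac na(r\sqrt a-O(1))\}$. Since $n/a$ is bounded away from zero,
this ratio tends to zero, and a factor $1+o(1)$ is of the form
$e^{o(n/a)}$. Altogether,
\[
\log\bigl\langle e^{\theta n[\Phi(w+D_x(w))-\Phi(w)]}\bigr\rangle
\le\frac naAy^\gamma\bigl(\theta-\theta^\gamma+o(1)\bigr).
\]
This is negative for large $n$, because $\theta<\theta^\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{evupper}]
Put $w_{-N-1}=-K$ and, for $x=-N,\dots,N$,
\[
w_x=\begin{cases}
\bigl(w_{x-1}+D_x(w_{x-1})\bigr)\vee(-K)&\text{if }w_{x-1}\le K,\\
w_{x-1}&\text{if }w_{x-1}>K.
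\end{cases}
\]
As $\Phi(-K)=0$, taking the maximum with $-K$ adds at most $1$ to
$e^{\theta n\Phi}$. Since $w_{x-1}$ is independent of $\xi(x)$,
Lemma~\ref{drift} gives
$\langle e^{\theta n\Phi(w_x)}\rangle\le
\langle e^{\theta n\Phi(w_{x-1})}\rangle+1$. By Markov's inequality,
\[
\prob(w_N>K)\le(2N+2)e^{-\theta n\Phi(K)},
\]
which is summable in $n$ by \eqref{Phi}. So, almost surely for large $n$,
all $w_x$ lie in $[-K,K]$, and consequently
\begin{equation}\label{discRic}
\kappa a(w_x-w_{x-1})\ge\kappa w_{x-1}^2+E+a^2\xi(x),\qquad x\in Q_N.
\end{equation}

For such $n$, with $a>K$, define a positive function $h$ on $Q_{N+1}$ by
$h(-N-1)=1$ and $h(x+1)=(1-w_x/a)h(x)$. Uniformly in $x\in Q_N$,
\[
\frac{\DeltaD h(x)}{h(x)}
=\Bigl(1-\frac{w_x}a\Bigr)+\Bigl(1-\frac{w_{x-1}}a\Bigr)^{-1}-2
=\frac{w_{x-1}-w_x}{a}+\frac{w_{x-1}^2}{a^2}+O(a^{-3}).
\]
Thus \eqref{discRic} implies
$a^2(\kappa\DeltaD+\xi)h\le(-E+O(1/a))h$ on $Q_N$. Setting $h$ to zero
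outside $Q_N$ only lowers the left-hand side, and turns it into
$a^2\mathfrak H_Nh$. Taking the scalar product with $v_N$, we obtain
$a^2\lambdaD_N\le-E+O(1/a)$. Now let $n\to\infty$, and then
$E\uparrow\chi_*$ along a sequence.
\end{proof}

\subsection{The lower bound}

For the matching eigenvalue bound we test with translates of $g$. This
requires control of one weighted sum of the potential only.

\begin{proposition}\label{evlower}
Let $N=N_n$ be non-random integers with $\log N_n\sim n$. Then
$\liminf_{n\to\infty}a_n^2\lambdaD_{N}\ge-\chi_*$ almost surely.
\end{proposition}

\begin{proof}
Fix $E>\chi_*$ and $\eps\in(0,1-J(E))$. With $g$ and $B$ as in
\eqref{g}--\eqref{gid}, let
\[
W_z=a\sum_{|x|<La}|\xi(z+x)|\,g(x/a)^2,\qquad W=W_0 .
\]
For each $r>0$, by \eqref{Hn},
\begin{equation}\label{Wlaplace}
\frac1n\log\langle e^{-rnW}\rangle
=\frac1a\sum_{|x|<La}\frac anH\bigl(nar\,g(x/a)^2\bigr)
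\longrightarrow-Br^\gamma .
\end{equation}
(The summands are uniformly bounded since $H$ is monotone, so those with
$x/a$ close to $\pm L$ are negligible.) We claim that
\begin{equation}\label{Wprob}
\prob(W\le\gamma B+\eps)\ge e^{-n(J(E)+\eps+o(1))}.
\end{equation}
Let $\delta\in(0,1)$. Distinguishing whether $|W-\gamma B|\le\eps$ or not,
we have
\[
\langle e^{-nW}\rangle\le e^{-n(\gamma B-\eps)}\prob(W\le\gamma B+\eps)
+\sum_{\sigma=\pm\delta}e^{-n\delta\eps}
\bigl\langle e^{-nW-n\sigma(W-\gamma B)}\bigr\rangle .
\]
By \eqref{Wlaplace}, the left-hand side has exponential rate $-B$, while
the terms of the sum have rates
$-\delta\eps-B[(1+\sigma)^\gamma-\gamma\sigma]$. These equal
$-B-\delta\eps+O(\delta^2)$ as $\delta\downarrow0$. For small fixed
$\delta$ the sum is therefore negligible, and \eqref{Wprob} follows from
$(1-\gamma)B=J(E)$.

Since $a=O(n)$, the box $Q_N$ contains $e^{n+o(n)}$ disjoint sets of the
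form $\{x\in\Z\colon|x-z|<La\}$. The corresponding $W_z$ are independent
copies of $W$. By \eqref{Wprob}, all of them exceed $\gamma B+\eps$ with
probability at most $\exp\{-e^{n(1-J(E)-\eps+o(1))}\}$, which is summable.
So, almost surely for large $n$, one of them satisfies
$W_z\le\gamma B+\eps$. The Rayleigh--Ritz formula with the test function
$g((\cdot-z)/a)$ then gives
\[
-a^2\lambdaD_N\le
\frac{\kappa a\sum_x\bigl[g(\frac{x+1}a)-g(\frac xa)\bigr]^2+W_z}
{a^{-1}\sum_xg(\frac xa)^2}
\le\frac{\kappa\|g'\|_2^2+\gamma B+\eps}{\|g\|_2^2+o(1)},
\]
where we used the Cauchy--Schwarz inequality in the numerator. By
\eqref{gid}, the right-hand side tends to $E+\eps/\|g\|_2^2$. Let
$\eps\downarrow0$ and then $E\downarrow\chi_*$ along sequences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, lower bound]
Take $N=\lfloor n^{-5}e^n\rfloor$. By \eqref{Laplace} and Markov's
inequality, this time for the variable $1-e^{-S_N^\pm/t_n}$,
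\[
\prob\bigl(S_N^\pm\ge n^{-3}t_n\bigr)
\le\frac{1-\exp(-n^{-5})}{1-\exp(-n^{-3})}\le\frac2{n^2}.
\]
Moreover, $N=O(n^{-5}t_n)$ by \eqref{scales}. By the Borel--Cantelli lemma
and Lemma~\ref{sandwich}, almost surely for large $n$,
\[
\frac1t\log u(t,0)\ge\lambdaD_N-3n^{-3},\qquad t\in[t_n,t_{n+1}].
\]
For these $t$ we have $\alpha_{b_t}^2\sim a_n^2=O(n^2)$. Hence
Proposition~\ref{evlower} yields
$\liminf_{t\to\infty}\alpha_{b_t}^2t^{-1}\log u(t,0)\ge-\chi_*$.
\end{proof}

\subsection{The constant}

The limit in \eqref{maineq} is now known to be $-\chi_*$. The next lemma
matches it with \eqref{chitilde} and completes the proof of
Theorem~\ref{main}.

\begin{lemma}
We have $\widetilde\chi=\chi_*$.
\end{lemma}

\begin{proof}
Let $\psi\in C^-(R)$ satisfy $\LL_R(\psi)\le1$, and let $I$ be an open
interval with $\bar I\subset\supp\psi$. Let $-E<0$ and $h>0$ be the
principal Dirichlet eigenvalue and eigenfunction of
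$\kappa\,d^2/ds^2+\psi$ on $I$. Then $w=-h'/h$ solves \eqref{Riccati}. It
runs from $-\infty$ to $+\infty$, since $h'\ne0$ at the endpoints of $I$.
Thus $f=y_E(w)$, extended by zero outside $I$, belongs to $C^+(R)$. By
\eqref{balance} and \eqref{Riccati},
\[
1\ge\int_I(f\psi+Af^\gamma)=\int_Iy_E(w)\,(\psi+\kappa w^2+E)
=\kappa\int_Iy_E(w)\,w'=J(E),
\]
so $E\ge\chi_*$. Given $\varphi\in C_{\rm c}^\infty(\supp\psi)$, it follows
that $\int_I(\psi\varphi^2-\kappa(\varphi')^2)\le-\chi_*\int_I\varphi^2$
for each component $I$ of $\{\varphi\ne0\}$. Summing over $I$ gives
$\lambda_R(\psi)\le-\chi_*$. Hence $\widetilde\chi\ge\chi_*$.

Conversely, take $E=\chi_*$ in \eqref{g}--\eqref{gid}. For $\eps>0$, put
$\rho=1+\eps$, $R=L/\rho$, and $\psi=-U-\eps$ on $[-R,R]$. The concave
function $r\mapsto Ar^\gamma$ lies below its tangent at $r=g^2$, that is,
$Ar^\gamma-Ur\le(1-\gamma)Ag^{2\gamma}$ for all $r\ge0$. Therefore
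$\LL_R(\psi)\le(1-\gamma)B=J(\chi_*)=1$. The function $g(\rho\,\cdot)$
lies in $H_0^1(-R,R)$, so by density it may be used, after normalization,
as a test function for $\lambda_R(\psi)$. As $U(s)\le U(\rho s)$ for
$|s|<R$, we obtain from \eqref{gid} that
\[
\widetilde\chi\le-\lambda_R(\psi)
\le\frac{\rho^2\kappa\|g'\|_2^2+\gamma B}{\|g\|_2^2}+\eps
\le\rho^2\chi_*+\eps .
\]
Letting $\eps\downarrow0$ gives $\widetilde\chi\le\chi_*$.
\end{proof}

\end{document}
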